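\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bbox}{\operatorname{box}}
\newcommand{\apply}{\operatorname{apply}}
\newcommand{\Top}{\mathbf{Top}}

\title{Boxing Continuous Functions:\\ A Countable Topological Combinatory Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological combinatory algebra is an applicative structure with a topology
for which the continuous, the algebraic and the representable functions are the
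same. Barendregt and van Mill asked in 1986 whether a non-trivial one can be
countable. We show that it can: the open term model of $\lambda\beta$ carries a
Hausdorff topology of this kind. So do the term models of $\lambda\beta\eta$
and of every consistent theory that identifies terms with the same B\"ohm tree.
The proof has a parallel in the boxing mechanism of circuit description languages, which
recovers the syntax of a function by running it on a fresh label. We choose the
topology so that every continuous function can be boxed. We also show that
boxing is continuous, so the term model of $\lambda\beta\eta$ becomes a
countable Hausdorff space homeomorphic to its own function space.
\end{abstract}

\section{Introduction}\label{sec:intro}
Since the work of Scott~\cite{scott}, topology has been used to cut a function
space down until each of its members can be represented by a point. Barendregt
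and van Mill~\cite{bvm} isolated this feature of Scott's models in the notion
of a \emph{topological combinatory algebra}. They proved that an infinite cpo
always has uncountably many continuous self-maps, so domain theory yields only
uncountable examples. They asked whether there are countable ones. We know of
no published answer.

A countable example has only countably many continuous self-maps, although it
supports all the operations of the lambda calculus. It must also be connected,
because those maps have fixed points. If it is Hausdorff, it therefore cannot
be regular, let alone metrizable. Nor is it enough to pass to a countable
subalgebra of a larger model, since a subspace generally has continuous maps of
its own.

Our terminology and framing come from the semantics of languages for string diagrams. In the
calculus studied by Lindenhovius, Mislove and Zamdzhiev~\cite{lmz}, following
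Rios and Selinger~\cite{rs}, the operation \emph{box} converts a function into
a labelled diagram by evaluating it on fresh labels. The semantic counterpart
is the \emph{constructive property} of~\cite{lmz}: if the diagrams embed fully
and faithfully into the model, then every function of the model between diagram
types is a family of diagrams. We take labelled lambda terms as our diagrams
and topological spaces as the model. Fullness can no longer be obtained from a
Yoneda embedding, and our main task is to find a topology for which it holds.

\paragraph{Our Results.}
Write $\BB$ for the $\lambda$-theory that identifies two terms when they have
the same B\"ohm tree. We work in ZFC and prove the following.

\begin{theorem}\label{thm:main}
Let $\TT$ be $\lambda\beta$, $\lambda\beta\eta$, or a consistent
$\lambda$-theory containing $\BB$. The open term model $X$ of $\TT$, which is
countably infinite, has a Hausdorff topology with these properties.
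\begin{enumerate}
\item For $n\geq1$ and $f:X^n\to X$, the following are equivalent: $f$ is
continuous for the product topology; $f$ is separately continuous; $f$ is
algebraic; $f$ is representable.
\item The space $C(X,X)$ of continuous self-maps, with the topology of
pointwise convergence, is the exponential $X^X$ in $\Top$. It is a retract of
$X$, and it is homeomorphic to $X$ if $\TT$ is extensional.
\end{enumerate}
\end{theorem}

The first part answers the question of Barendregt and van Mill. The second
makes the term model a reflexive object, and it extends the identification of
continuity with definability to all finite types.

In Section~\ref{sec:terms} we introduce boxing and the one property of $\TT$
that we need, which we call sequentiality. We verify it for the theories listed
above. In Section~\ref{sec:topology} we define the topology and show that
application is continuous. In Section~\ref{sec:functions} we prove the
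constructive property and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} lists the questions that remain.

\paragraph{Related Work.}
Published results on Hausdorff models with full function spaces are, as far as
we know, negative. Hofmann and Mislove~\cite{hm} showed that compact Hausdorff
models are degenerate. Rice~\cite{rice} excluded countably compact reflexive
Hausdorff $k$-spaces, and showed that a reflexive Tychonoff space contains no
non-trivial path. Di Gianantonio, Honsell and Plotkin~\cite{dhp} obtained the
theory $\lambda\beta\eta$ from an ordered model with $\omega_1$-continuous maps.

Term models have been topologised before. Visser's topology~\cite{visser}
makes representable maps continuous, but any two of its non-empty open sets
meet. Selinger~\cite{selinger} proved that the open term models of
$\lambda\beta$ and $\lambda\beta\eta$ have no non-trivial compatible partial
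order. Hence a $T_0$ topology on them with continuous application must be
$T_1$. Limits on ordered and topological semantics are studied
in~\cite{salibra,cs}.

Countable Hausdorff spaces whose only continuous self-maps are the constants
and the identity were constructed by Kannan and Rajagopalan~\cite{kr}; see
also~\cite{bs}. Our problem differs in that a whole clone of operations must be
jointly continuous. Shared boundary points are the classical way to make a
countable Hausdorff space connected~\cite{bing}, and we construct our
ultrafilters by Kunen's method~\cite{kunen}. Our sequentiality condition is in
the spirit of Berry's theorem~\cite[\S14.4]{barendregt}, and its proof for
$\lambda\beta$ is a form of van Daalen's reduction under
substitution~\cite{edv}. Reading back a term from its value at a fresh variable
is also the basis of normalisation by evaluation~\cite{bergers}.

\section{Term models and boxing}\label{sec:terms}
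We first recall the structures we are looking for. Let $(D,\cdot)$ be a set
with a binary operation, written by juxtaposition and associating to the left.
A function $f:D^n\to D$ is \emph{algebraic} if it is given by an expression
built from its arguments, elements of $D$ and application. It is
\emph{representable} if there is $t\in D$ with
$f(a_1,\dots,a_n)=ta_1\cdots a_n$ for all $a_1,\dots,a_n$.

\begin{definition}[\cite{bvm}]
A \emph{topological combinatory algebra} is such a structure $(D,\cdot)$ with a
topology for which the continuous, the algebraic and the representable
functions coincide.
\end{definition}

The following standard observation shows what kind of space to expect.

\begin{proposition}\label{prop:connected}
A topological combinatory algebra is connected. If it is countable, Hausdorff
and has more than one point, then it is not regular.
\end{proposition}
\begin{proof}
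Let $b$ represent a continuous self-map, and let $a$ represent
$x\mapsto b(xx)$. Then $aa$ is a fixed point of the map. A disconnected space
has a continuous self-map without fixed points, so $D$ is connected. A
countable regular Hausdorff space is normal. If it has two points, it therefore
has a non-constant continuous real function, whose range is countable and so
disconnected.
\end{proof}

\subsection{Labelled terms}
Fix a countably infinite set $\LL$ of \emph{labels}, with a distinguished
member $\bot$. Lambda terms may contain labels as constants and are taken up to
$\alpha$-conversion. For $K\subseteq\LL$, let $\Lambda(K)$ be the set of terms
that have no free variables and whose labels lie in $K$.

Fix also a consistent $\lambda$-theory $\TT$. Reading labels as free variables,
we may form the quotient $\Lambda(\LL)/\TT$, which is the open term model of
$\TT$. We call its members \emph{elements} and write $[M]$ for the class of
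$M$. Distinct labels give distinct elements, and we identify a label with its
class. A \emph{substitution} is a map $\LL\to\Lambda(\LL)$. It acts on terms
and on elements, and it preserves application.

Suppose that $t$ has representatives in $\Lambda(F)$ and in $\Lambda(G)$.
Substituting $\lambda z.z$ for the labels of $F\setminus G$ does not change
$t$, so $t$ has a representative in $\Lambda(F\cap G)$. Hence there is a least
set $\supp t$ such that $t$ has a representative in $\Lambda(\supp t)$. This
\emph{support} is finite. Substitutions that agree on $\supp t$ agree on $t$.

\begin{definition}
For a label $\ell$, put $\bbox_\ell[M]:=[\lambda z.M[z/\ell]]$. An element is
\emph{functional} if some representative of it is an abstraction.
\end{definition}

Boxing is well defined because $\TT$ is closed under abstraction, and it
produces functional elements. The $\beta$-rule gives
\begin{equation}\label{eq:box}
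(\bbox_\ell u)\,\ell=u,\qquad
\supp(\bbox_\ell u)\subseteq\supp u\setminus\{\ell\},
\end{equation}
and
\begin{equation}\label{eq:unbox}
\bbox_\ell(t\,\ell)=t\qquad\text{if $t$ is functional and $\ell\notin\supp t$.}
\end{equation}
Substitutions preserve functional elements. If $\TT$ is extensional, then every
element is functional.

\subsection{Sequential theories}
Substituting for one label can erase another, as in $\ell\,a\,k$ with
$\ell:=\lambda xy.x$. We ask that some label always be safe from erasure.

\begin{definition}\label{def:seq}
Let $t$ be an element and $G$ a finite set of labels. A label
$\ell\in\supp t\setminus G$ is \emph{needed in $t$ beyond $G$} if
$\sigma(\ell)\in\supp\sigma(t)$ for every substitution $\sigma$ that sends each
member of $G\cup\{\ell\}$ to a label. The theory $\TT$ is \emph{sequential} if
such a label exists whenever $\supp t\not\subseteq G$.
\end{definition}

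For $P,Q\in\Lambda(\LL)$, write $P\sqsubseteq Q$ if $Q$ is obtained from $P$ by
replacing some occurrences of $\bot$ with members of $\Lambda(\LL)$. Different
occurrences may receive different terms.

\begin{lemma}\label{lem:monotone}
Let $\TT$ be sequential.
\begin{enumerate}
\item If a substitution $\rho$ sends labels to labels, then
$\rho(\supp t)\subseteq\supp\rho(t)$.
\item If $P\sqsubseteq Q$ and $\bot\notin\supp[P]$, then $[P]=[Q]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\ell\in\supp t$, apply Definition~\ref{def:seq} with
$G=\supp t\setminus\{\ell\}$.

(2) Obtain $R$ from $P$ by putting distinct new labels $b_1,\dots,b_m$ at the
replaced occurrences. Renaming all $b_i$ to $\bot$ turns $R$ into $P$, so by
(1) no $b_i$ lies in $\supp[R]$. Both $P$ and $Q$ arise from $R$ by
substituting for the $b_i$. Hence $[P]=[R]=[Q]$.
\end{proof}

\subsection{Concrete theories}

\begin{proposition}\label{prop:beta}
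The theories $\lambda\beta$ and $\lambda\beta\eta$ are sequential.
\end{proposition}
\begin{proof}
In $\lambda\beta$, the Church--Rosser theorem shows that $\ell\in\supp[M]$ iff
$\ell$ occurs in every $\beta$-reduct of $M$. The same description holds in
$\lambda\beta\eta$. Indeed, $\beta\eta$-reduction is confluent, $\eta$-steps
can be postponed~\cite[\S15.1]{barendregt}, and they do not change the set of
labels in a term. So we treat both theories at once, using only
$\beta$-reduction.

Let $\supp t\not\subseteq G$. A \emph{vector} is a term $kP_1\cdots P_m$, where
$m\geq0$ and the \emph{head} $k$ is a label outside $G$. For a term $P$,
possibly with free variables, define the set $H(P)$ of heads of its outermost
vectors. If $P$ is a vector with head $k$, put $H(P)=\{k\}$. In the remaining
cases put
\[
H(P_1P_2)=H(P_1)\cup H(P_2),\qquad H(\lambda z.P_0)=H(P_0),
\]
and $H(P)=\emptyset$ when $P$ is a variable or a label in $G$.

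The set $H(P)$ is empty only if all labels of $P$ lie in $G$. We always have
$H(P_1P_2)\subseteq H(P_1)\cup H(P_2)$. Induction on $P$ now gives
$H(P[Q/z])\subseteq H(P)\cup H(Q)$, and then $H(P')\subseteq H(P)$ whenever
$P\to_\beta P'$.

Choose a representative $M$ of $t$ with $H(M)$ minimal. Then all reducts of $M$
have the same set $H(M)$, and it is non-empty. Pick $\ell\in H(M)$. It occurs
in every reduct of $M$, so $\ell\in\supp t\setminus G$. We show that it is
needed.

Let $\sigma$ send each member of $G\cup\{\ell\}$ to a label. Let $\rhd$ be the
least relation on terms such that:
\begin{itemize}
\item[(a)] $P\rhd Q$ for every $Q$, if $P$ is a vector whose head is not $\ell$;
\item[(b)] $z\rhd z$ for variables $z$, and $k\rhd\sigma(k)$ for
$k\in G\cup\{\ell\}$;
\item[(c)] $\rhd$ is compatible with application and abstraction.
\end{itemize}
Then $M\rhd\sigma(M)$. The following three facts are proved by induction on the
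derivation of $P\rhd Q$.
\begin{itemize}
\item[(i)] If also $P'\rhd Q'$, then $P[P'/z]\rhd Q[Q'/z]$.
\item[(ii)] If $Q\to_\beta Q'$, then $P$ reduces in at most one step to some
$P'\rhd Q'$.
\item[(iii)] If $\ell\in H(P)$, then $\sigma(\ell)$ occurs in $Q$.
\end{itemize}
The only case that is not immediate is in (ii), when $P=P_1P_2$ and
$Q=(\lambda z.Q_0)Q_2$ are related by (c) and the step is at the root. If
$P_1\rhd\lambda z.Q_0$ holds by (a), then $P$ is also a vector whose head is
not $\ell$, and we take $P'=P$. Otherwise $P_1=\lambda z.P_0$ with
$P_0\rhd Q_0$. We then contract $P$ and use (i).

By (ii), for every reduct $Q$ of $\sigma(M)$ there is a reduct $P$ of $M$ with
$P\rhd Q$. Since $\ell\in H(P)$, fact (iii) shows that $\sigma(\ell)$ occurs in
$Q$. Thus $\sigma(\ell)\in\supp\sigma(t)$.
\end{proof}

\begin{proposition}\label{prop:bohm}
Every consistent theory $\TT\supseteq\BB$ is sequential.
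\end{proposition}
\begin{proof}
We claim that $\supp[M]$ is the set of labels in the B\"ohm tree of $M$.
Substituting for a label that is absent from the tree does not change the tree,
so such a label is not in the support. For the converse we use two classical
facts~\cite[\S16.2]{barendregt}. A consistent theory that equates all
unsolvable terms is contained in $\mathcal H^*$. Terms equal in $\mathcal H^*$
have the same B\"ohm tree up to possibly infinite $\eta$-expansions. These
expansions neither add nor remove labels, so a label in the tree of $M$ occurs
in every representative of $[M]$.

If $\supp[M]\not\subseteq G$, choose a node of least depth whose head is a
label $\ell\notin G$. The nodes above it are headed by bound variables or by
labels in $G$. A substitution $\sigma$ that sends $G\cup\{\ell\}$ to labels
preserves the head normal forms along this path. So $\sigma(\ell)$ occurs in
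the tree of $\sigma(M)$.
\end{proof}

From now on $\TT$ is any consistent sequential theory.

\section{Topologising the term model}\label{sec:topology}
Every term will be a limit of labels. These labels are arranged in columns, and
each column also converges to a special label, its hub. All terms share the
same hubs, which lets us compare the behaviour of a continuous function near
any two of them. Convergence in different columns is governed by unrelated
ultrafilters, which prevents a continuous function from exchanging one column
for another.

\subsection{The labels}
Let $L_0$ be a countably infinite set, whose members we call \emph{hubs}. Define
\[
L_{r+1}:=L_r\cup\{\langle M,c,n\rangle\mid M\in\Lambda(L_r),\ c\in L_0,\ n\in\NN\},
\qquad L:=\bigcup_rL_r,
\]
where the triples are formal symbols, distinct from the hubs. The \emph{rank}
of a label is the least $r$ for which it lies in $L_r$. Thus
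$\langle M,c,n\rangle$ has greater rank than every label in $M$. We call $n$
its \emph{height}, and we call $\{\langle M,c,n\rangle\mid n\in\NN\}$ the
\emph{column} $(M,c)$. There are countably many columns.

We take $\LL$ to be $L$ together with countably many further labels, among them
$\bot$. Our space will be
\[
X:=\{t\mid\supp t\subseteq L\}.
\]
As $L$ is countably infinite, $X$ is a copy of the open term model of $\TT$.

\begin{lemma}\label{lem:ultra}
There are non-principal ultrafilters $(w_i)_{i\in\NN}$ on $\NN$ with the
following property. For every $i$ and every $\varphi:\NN\to\NN$, some set $B$
belongs to all $w_j$ with $j\neq i$ and satisfies $\varphi^{-1}(B)\notin w_i$.
\end{lemma}
\begin{proof}
We follow Kunen's construction of incomparable ultrafilters~\cite{kunen}. A
\emph{cell} of a family of subsets of $\NN$ is obtained by choosing finitely
many distinct members, complementing some of them, and intersecting. By the
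Fichtenholz--Kantorovich theorem there is a family $\mathcal J$ of size
$2^{\aleph_0}$ all of whose cells are infinite. Let each $\mathcal F_j$
initially be the cofinite filter.

List the pairs $(i,\varphi)$ in order type $2^{\aleph_0}$. We treat them in
turn, enlarging the filters and removing finitely many sets from $\mathcal J$
at each step. We maintain the condition that every cell of $\mathcal J$ meets
every member of every $\mathcal F_j$. At limit stages we take unions of the
filters and the intersection of the families. Fewer than $2^{\aleph_0}$ sets
have been removed at any stage, so to treat $(i,\varphi)$ we can pick
$A\in\mathcal J$. There are two cases.
\begin{itemize}
\item Every cell of $\mathcal J\setminus\{A\}$ meets
$Z\setminus\varphi^{-1}(A)$ for all $Z\in\mathcal F_i$. Add
$\NN\setminus\varphi^{-1}(A)$ to $\mathcal F_i$, add $A$ to the other filters,
and remove $A$ from $\mathcal J$. Put $B=A$.
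\item Some cell $E$ of $\mathcal J\setminus\{A\}$ and some $Z\in\mathcal F_i$
satisfy $E\cap Z\subseteq\varphi^{-1}(A)$. Add $E$ to $\mathcal F_i$, add
$\NN\setminus A$ to the other filters, and remove from $\mathcal J$ both $A$
and the sets used in $E$. Put $B=\NN\setminus A$.
\end{itemize}
In both cases the condition is preserved, $B\in\mathcal F_j$ for $j\neq i$, and
$\NN\setminus\varphi^{-1}(B)\in\mathcal F_i$. At the end, extend each
$\mathcal F_j$ to an ultrafilter $w_j$.
\end{proof}

Enumerate the columns without repetition and give the $i$-th column the
ultrafilter $w_i$. A property holds for \emph{most} labels of a column if the
set of heights at which it holds belongs to the column's ultrafilter. A set
$Y\subseteq L$ is \emph{large} if it contains most labels of every column. The
large sets form a filter on $L$ that contains the cofinite sets.

\begin{lemma}\label{lem:avoid}
\leavevmode
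\begin{enumerate}
\item Let $\varphi$ assign to most labels $y$ of some column a label
$\varphi(y)\in L\setminus\{y\}$. Then there is a large $Y$ such that
$\varphi(y)\notin Y$ for most $y$ in that column.
\item Let $\psi$ be a function from an infinite set to $L$. Then there is a
large $Y$ such that $\psi(d)\notin Y$ for infinitely many $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the column be the $i$-th, with labels $y_n$. Extend $\varphi$ to the
whole column by giving it a hub as value elsewhere. Let $\varphi_1(n)$ be the
height of $\varphi(y_n)$, or $0$ if this is a hub. Choose $B$ for
$(i,\varphi_1)$ by Lemma~\ref{lem:ultra}.

Let $\varphi_2(n)=m$ if $\varphi(y_n)=y_m$, and let $\varphi_2(n)=n+1$ if
$\varphi(y_n)$ is outside the column. This function has no fixed points. By
Kat\v etov's three-set lemma~\cite{katetov}, $\NN$ is the union of three sets,
each disjoint from its image under $\varphi_2$. One of them, say $A$, lies in
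$w_i$.

Let $Y$ consist of the $y_m$ with $m\in A$, and of the labels in other columns
whose height is in $B$. Then $Y$ is large, and $\varphi(y_n)\notin Y$ for all
$n$ in $A\setminus\varphi_1^{-1}(B)\in w_i$.

(2) If the range of $\psi$ meets every column in a finite set, its complement
is large. Otherwise, split some column into two parts that each contain
infinitely many values of $\psi$. The complement of one of the parts is large.
\end{proof}

\subsection{The neighbourhoods}
A term will count as close to $t$ if it becomes equal to $t$ when its labels
are replaced by the points they approach. Labels about which we have no
information are replaced by $\bot$.

\begin{definition}\label{def:collapse}
Let $F\subseteq L$ be finite and $Y$ large. The \emph{collapse}
$\sigma=\sigma_{F,Y}$ is the substitution that fixes the labels outside $L$ and
is defined on $L$ by recursion on rank:
\[
\sigma(\ell):=
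\begin{cases}
\ell&\text{if }\ell\in F,\\
c&\text{if }\ell=\langle M,c,n\rangle\in Y\setminus F\text{ and }c\in F,\\
\sigma(M)&\text{if }\ell=\langle M,c,n\rangle\in Y\setminus F\text{ and }c\notin F,\\
\bot&\text{otherwise.}
\end{cases}
\]
For an element $t$ with $\supp t\subseteq F$, put
$N(F,Y,t):=\{s\in X\mid\sigma_{F,Y}(s)=t\}$.
\end{definition}

Note that $t\in N(F,Y,t)$, and that every hub outside $F$ collapses to $\bot$.

\begin{lemma}\label{lem:refine}
Let $s\in N(F,Y,t)$. If $F'\supseteq F\cup\supp s$ is a finite subset of $L$
and $Y'\subseteq Y$ is large, then $N(F',Y',s)\subseteq N(F,Y,t)$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_{F,Y}$ and $\sigma'=\sigma_{F',Y'}$. We show by induction
on rank that $\sigma(\sigma'(\ell))\sqsubseteq\sigma(\ell)$ for $\ell\in L$.
This is clear if $\sigma'(\ell)$ is given by the first or last clause of
Definition~\ref{def:collapse}. Otherwise $\ell=\langle M,c,n\rangle$ lies in
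$Y'\setminus F'\subseteq Y\setminus F$, and there are three cases.
\begin{itemize}
\item If $c\in F$, both sides are $c$.
\item If $c\in F'\setminus F$, the left side is $\sigma(c)=\bot$.
\item If $c\notin F'$, the claim is $\sigma(\sigma'(M))\sqsubseteq\sigma(M)$,
which follows from the induction hypothesis for the labels of $M$.
\end{itemize}
Hence $\sigma(\sigma'(P))\sqsubseteq\sigma(P)$ for every $P\in\Lambda(L)$. If
$[P]\in N(F',Y',s)$, then $\sigma(\sigma'(P))$ represents $\sigma(s)=t$, whose
support does not contain $\bot$. By Lemma~\ref{lem:monotone}(2), $\sigma(P)$
represents $t$ as well.
\end{proof}

\begin{theorem}\label{thm:topology}
The sets $N(F,Y,t)$ form a base for a Hausdorff topology on $X$. For fixed $t$
they form a neighbourhood base at $t$. Application $X\times X\to X$ is
continuous.
\end{theorem}
\begin{proof}
If $s$ lies in $N(F_1,Y_1,t_1)$ and in $N(F_2,Y_2,t_2)$, then by
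Lemma~\ref{lem:refine} both sets contain
$N(F_1\cup F_2\cup\supp s,\,Y_1\cap Y_2,\,s)$. This gives the claims about
bases. If $s\neq t$ and $F$ contains both supports, then $N(F,L,s)$ and
$N(F,L,t)$ are disjoint.

Let $ab\in N(F,Y,t)$ and put $F'=F\cup\supp a\cup\supp b$. Since collapses
preserve application,
\[
N(F',Y,a)\cdot N(F',Y,b)\subseteq N(F',Y,ab)\subseteq N(F,Y,t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limits}
Let $M\in\Lambda(L)$.
\begin{enumerate}
\item Every neighbourhood of a hub $c$ contains most labels of the column
$(M,c)$.
\item Every neighbourhood of $[M]$ contains most labels of the column $(M,c)$,
for all but finitely many hubs $c$.
\end{enumerate}
In particular, $L$ is dense in $X$.
\end{lemma}
\begin{proof}
(1) The set $N(F,Y,c)$ contains every label of the column that lies in
$Y\setminus F$.

(2) The neighbourhood contains some $N(F,Y,[M])$ in which $F$ includes all
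labels of $M$. If $c\notin F$, every label of the column that lies in
$Y\setminus F$ collapses to $M$.
\end{proof}

So the closure of any non-empty open set contains all but finitely many hubs.
This is the failure of regularity required by
Proposition~\ref{prop:connected}.

\section{The continuous functions}\label{sec:functions}

\subsection{A constructive property}
Fix a continuous map $f:X\to X$. For $\ell\in L$ put
$F_\ell:=\supp f(\ell)\cup\{\ell\}$. For each hub $c$, we run $f$ on $c$ and
box the result:
\[
t_c:=\bbox_c f(c).
\]
We will show that almost all hubs give the same element, and that this element
represents $f$. The first step bounds the labels that $f$ can introduce along a
column.

\begin{lemma}\label{lem:column}
Most labels $y$ of any column $(M,c)$ satisfy
$\supp f(y)\subseteq F_c\cup\{y\}$.
\end{lemma}
\begin{proof}
Otherwise the inclusion fails for most $y$. For each such $y$, choose a label
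$\varphi(y)$ that is needed in $f(y)$ beyond $F_c\cup\{y\}$. By
Lemma~\ref{lem:avoid}(1), there is a large $Y$ with $\varphi(y)\notin Y$ for
most $y$.

Consider $\sigma=\sigma_{F_c,Y}$ and such a $y$. This collapse fixes $F_c$ and
sends $\varphi(y)$ to $\bot$. Because $c\in F_c$, it sends $y$ to one of the
labels $y$, $c$, $\bot$. Since $\varphi(y)$ is needed,
$\bot\in\supp\sigma(f(y))$. Thus $f(y)\notin N(F_c,Y,f(c))$ for most $y$. By
Lemma~\ref{lem:limits}(1), this contradicts continuity at $c$.
\end{proof}

The second step compares the hubs with an arbitrary label $x$, using the
columns $(x,c)$ that lie between them.

\begin{lemma}\label{lem:hubs}
Let $x\in L$. All but finitely many hubs $c$ satisfy
\[
\supp t_c\subseteq F_x\qquad\text{and}\qquad t_c\,x=f(x).
\]
\end{lemma}
\begin{proof}
We consider only hubs outside $F_x$. Call such a hub $c$ \emph{good} if most
labels $y$ of the column $(x,c)$ satisfy $\supp f(y)\subseteq F_x\cup\{y\}$,
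and \emph{bad} otherwise.

Suppose that infinitely many hubs are bad. If $c$ is bad, then for most $y$ in
the column $(x,c)$ we can choose a label that is needed in $f(y)$ beyond
$F_x\cup\{y\}$. By Lemma~\ref{lem:column}, for most $y$ this label lies in the
finite set $F_c$. Since ``most'' refers to an ultrafilter, one label
$\psi(c)\notin F_x$ serves for most $y$. By Lemma~\ref{lem:avoid}(2), there is
a large $Y$ with $\psi(c)\notin Y$ for infinitely many bad $c$.

For these $c$, the collapse $\sigma=\sigma_{F_x,Y}$ fixes $F_x$ and sends
$\psi(c)$ to $\bot$. Because $x\in F_x$ and $c\notin F_x$, it sends each $y$ in
the column $(x,c)$ to one of the labels $y$, $x$, $\bot$. Hence
$\bot\in\supp\sigma(f(y))$ for most $y$ in the column, and for these $y$ we
have $f(y)\notin N(F_x,Y,f(x))$. By Lemma~\ref{lem:limits}(2), this contradicts
continuity at $x$. So only finitely many hubs are bad.

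By continuity at $c$ and at $x$, and by Lemma~\ref{lem:limits}, for all but
finitely many hubs $c$ we can now choose a label $y\notin F_x\cup F_c$ in the
column $(x,c)$ such that
\begin{gather*}
\supp f(y)\subseteq F_x\cup\{y\},\\
f(y)\in N(F_x\cup F_c,L,f(c)),\qquad f(y)\in N(F_x,L,f(x)).
\end{gather*}
Put $t=\bbox_yf(y)$. By~\eqref{eq:box}, $f(y)=t\,y$ and
$\supp t\subseteq F_x$. The collapse $\sigma_{F_x\cup F_c,L}$ fixes $t$ and
sends $y$ to $c$, so $t\,c=f(c)$. The collapse $\sigma_{F_x,L}$ fixes $t$ and
sends $y$ to $x$, so $t\,x=f(x)$. Finally, $c\notin\supp t$,
so~\eqref{eq:unbox} gives $t=\bbox_c(t\,c)=t_c$.
\end{proof}

\begin{theorem}[Constructive property]\label{thm:constructive}
For every continuous $f:X\to X$ there is a unique functional element
$\bbox(f)\in X$ such that $f(a)=\bbox(f)\,a$ for all $a\in X$.
\end{theorem}
\begin{proof}
Choose $x_0\in L$ and then $x_1\in L\setminus F_{x_0}$. By
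Lemma~\ref{lem:hubs}, all but finitely many hubs $c$ satisfy both
$\supp t_c\subseteq F_{x_0}$ and $t_c\,x_1=f(x_1)$. For these hubs
$x_1\notin\supp t_c$, so by~\eqref{eq:unbox} the element $t_c$ equals
$t:=\bbox_{x_1}f(x_1)$.

Applying Lemma~\ref{lem:hubs} to an arbitrary $x\in L$ now gives $f(x)=t\,x$.
The continuous maps $f$ and $a\mapsto t\,a$ agree on the dense set $L$, and $X$
is Hausdorff, so they are equal. For uniqueness, evaluate two candidates at a
label outside both supports and use~\eqref{eq:unbox}.
\end{proof}

\subsection{The function space}
Give $C(X,X)$ the topology of pointwise convergence. By
Theorem~\ref{thm:topology}, there is a continuous map
\[
\apply:X\to C(X,X),\qquad \apply(t)(a):=t\,a,
\]
and $\apply\circ\bbox$ is the identity. One fresh label does not suffice to
prove that boxing is continuous, because a nearby function may contain labels
that collapse onto it. Two labels do suffice.

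\begin{proposition}\label{prop:box}
The map $\bbox:C(X,X)\to X$ is continuous.
\end{proposition}
\begin{proof}
Let $t=\bbox(f)$, and consider a basic neighbourhood $N(F,Y,t)$. Choose
distinct $x,y\in L\setminus F$ and put $F'=F\cup\{x,y\}$. The maps $g$ with
\[
g(x)\in N(F',Y,t\,x)\qquad\text{and}\qquad g(y)\in N(F',Y,t\,y)
\]
form an open neighbourhood of $f$. For such a $g$, let
$s=\sigma_{F',Y}(\bbox(g))$. Then $s$ is functional, $s\,x=t\,x$ and
$s\,y=t\,y$.

Take a label $k\notin\supp s$. By~\eqref{eq:box} and~\eqref{eq:unbox},
$\supp s\subseteq\supp(s\,k)\setminus\{k\}$. Renaming $k$ to $x$ and using
Lemma~\ref{lem:monotone}(1), we obtain
\[
\supp s\subseteq\supp(s\,x)=\supp(t\,x)\subseteq F\cup\{x\}.
\]
So $y$ lies in neither $\supp s$ nor $\supp t$, and
$s=\bbox_y(s\,y)=\bbox_y(t\,y)=t$. By Lemma~\ref{lem:refine},
$\bbox(g)\in N(F',Y,t)\subseteq N(F,Y,t)$.
\end{proof}

We can now prove the main result, in a slightly more general form.

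\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold for every consistent sequential
$\lambda$-theory.
\end{theorem}
\begin{proof}
The space $X$ is Hausdorff by Theorem~\ref{thm:topology}.

(1) Representable functions are algebraic. Algebraic functions are continuous
by Theorem~\ref{thm:topology}, and continuous functions are separately
continuous. We show by induction on $n$ that separately continuous functions
$X^n\to X$ are representable. The case $n=1$ is
Theorem~\ref{thm:constructive}. Let $f:X^{n+1}\to X$ be separately continuous.
Then $\vec a\mapsto f(\vec a,-)$ is a separately continuous map
$X^n\to C(X,X)$. By Proposition~\ref{prop:box},
$\vec a\mapsto\bbox(f(\vec a,-))$ is separately continuous, so it is
represented by some $t$. The same $t$ represents $f$.

(2) The continuous maps $\apply$ and $\bbox$ exhibit $C(X,X)$ as a retract of
$X$. If $\TT$ is extensional, every element is functional, so they are mutually
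inverse. Evaluation $(f,a)\mapsto\bbox(f)\,a$ is jointly continuous. Therefore,
for any space $Z$, a continuous map $Z\to C(X,X)$ has a continuous transpose
$Z\times X\to X$. The converse always holds for the pointwise topology. Hence
$C(X,X)$ is the exponential in $\Top$.
\end{proof}

Theorem~\ref{thm:main} follows by Propositions~\ref{prop:beta}
and~\ref{prop:bohm}. The compact-open topology refines the pointwise topology
and is coarser than any topology that makes evaluation continuous. So the two
coincide on $C(X,X)$.

The model of the lambda calculus determined by $\apply$ and $\bbox$ is the term
model itself. Indeed, $[\lambda z.M]$ is the unique functional element that
represents $[P]\mapsto[M[P/z]]$. In particular, the theory of the model is
exactly $\TT$.

\subsection{Definability at higher types}

\begin{corollary}
The retracts of $X$ form a full cartesian closed subcategory of $\Top$, whose
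exponentials carry the pointwise topology. Its objects are countable Hausdorff
spaces, and each has a continuous fixed-point operator. Every morphism is the
restriction of a representable map.
\end{corollary}
\begin{proof}
A point is a retract of $X$. So is $X\times X$, by the usual definable pairing
and projections. If $A$ and $B$ are retracts of $X$, then $A\times B$ is a
retract of $X\times X$. Likewise $C(A,B)$ is a retract of $C(X,X)$, and its
evaluation map is continuous.

Let $i:A\to X$ and $r:X\to A$ exhibit $A$ as a retract. A continuous
$f:A\to B\subseteq X$ is the restriction of $f\circ r$, which is representable.
If $\Theta$ is a fixed-point combinator, then
$f\mapsto r(\Theta\,\bbox(i\circ f\circ r))$ is a continuous fixed-point
operator on $A$.
\end{proof}

Thus every continuous functional of finite type over $X$ is defined by a lambda
term with labels. The labels can be eliminated by a symmetry condition.
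Permutations of $L$ act on the set $X$ as substitutions.

\begin{corollary}
A function $X\to X$ is defined by a closed lambda term without labels iff it is
continuous and commutes with all permutations of $L$.
\end{corollary}
\begin{proof}
Necessity is clear. If $f$ is continuous and commutes with a permutation $\pi$,
then $\pi(\bbox(f))$ is a functional element that represents $f$, so it equals
$\bbox(f)$. The support of $\bbox(f)$ is therefore a finite set invariant under
all permutations of $L$, and so it is empty.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
We showed that countable topological combinatory algebras exist, and that the
standard open term models are examples. The topology is Hausdorff and makes
application jointly continuous. Every continuous function is recovered by
boxing its value at a fresh label, and boxing is itself continuous.

Several questions remain. Our construction does not cover every
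$\lambda$-theory. Carraro and Salibra~\cite{cs} proved the consistency of the
subtractive equations $s\,x\,x=o$ and $s\,x\,o=x$, for suitable closed terms
$s$ and $o$. A consistent theory containing them violates
Lemma~\ref{lem:monotone}(1), so it is not sequential. We do not know whether
such a theory has a countable topological model. We also used the axiom of
choice to obtain the ultrafilters of Lemma~\ref{lem:ultra}. It would be
interesting to know whether this can be avoided, and whether a countable
example can be first countable or compactly generated. Finally, our proof
depends on a supply of fresh labels, and it leaves open whether a closed term
model can be topologised in the same way.

\end{document}
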